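\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[Complexity of Specht modules]{The complexity of Specht modules, $p$-quotients and ribbon tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the complexity of a Specht module equals the $p$-weight of its partition whenever some component of the $p$-quotient is empty. This covers all partitions with fewer than $p$ parts, and all partitions with empty $p$-core which contain no $p\times p$ square. We obtain the same conclusion whenever the spins of the standard ribbon tableaux of the partition are not equidistributed modulo $p$. It follows that, for odd $p$, the VIGRE conjecture holds in all Rouquier blocks and in all blocks of weight at most $p$.
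\end{abstract}

\section{Introduction}

The complexity of a module over a finite group algebra, defined by Alperin and Evens \cite{AE}, is the rate of growth of its minimal projective resolution. By the work of Carlson \cite{Ca} and of Avrunin and Scott \cite{AS}, it can be computed from the rank varieties of the restrictions of the module to elementary abelian $p$-subgroups. For a Specht module $S^\mu$ in characteristic $p$, the complexity is at most the $p$-weight of $\mu$. The problem is to decide when this bound is attained.

Call $\mu$ a $p\times p$ partition if all parts of $\mu$ and of its conjugate are divisible by $p$. The following was proposed by the VIGRE group at the University of Georgia (see \cite{He}). We state it for odd $p$, since $S^{(2,2)}$ has complexity $2$ when $p=2$ \cite[\S4]{L1}.

\begin{conj}[VIGRE 2004]\label{vigre}
Let $p$ be odd. The complexity of $S^\mu$ is smaller than the $p$-weight of $\mu$ exactly when $\mu$ is $p\times p$.
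\end{conj}

Hemmer \cite{He} proved that the complexity does drop for $p\times p$ partitions. In the other direction, Lim proved that it equals the weight for hook partitions \cite{L2}. In \cite{L1} he proved this for weights less than $p$, for characters of height zero, and for some families of partitions with empty core and at most $p$ parts, among them certain two-part partitions. For odd $p$ it is also known for Specht modules with abelian vertices \cite{L3} and for simple Specht modules \cite{DL}. We know of no earlier result covering even all two-part partitions.

Let $\mu$ have $p$-weight $w$, and let $E_w$ be a subgroup generated by $w$ disjoint $p$-cycles. As in \cite{L2}, we aim to show that $S^\mu{\downarrow_{E_w}}$ is not generically free, but we do not compute its Jordan type. A character value provides a point of the variety with no zero coordinate. We show that the first coordinate of such a point may be varied freely. By symmetry so may all the others, and the variety is therefore the whole space.

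\begin{thm}\label{main}
Let $p$ be any prime and let $\mu$ be a partition of $p$-weight $w$. If some component of the $p$-quotient of $\mu$ is empty, then $V^\sharp_{E_w}(S^\mu)=V^\sharp_{E_w}(k)$ and the complexity of $S^\mu$ is $w$.
\end{thm}

The hypothesis cannot be dropped, as the $p$-quotient of $(p^p)$ is $((1),\ldots,(1))$. For partitions with no empty component we prove a second criterion. The terms in it are defined in Section \ref{background}.

\begin{thm}\label{spin}
Let $p$ be any prime and let $\mu$ have $p$-core $\rho$ and $p$-weight $w$. If the spins of the standard ribbon tableaux of shape $\mu/\rho$ are not equidistributed modulo $p$, then the complexity of $S^\mu$ is $w$.
\end{thm}

The height zero case is the special case in which the number of these tableaux is prime to $p$.

\begin{cor}\label{families}
The complexity of $S^\mu$ is the $p$-weight of $\mu$ in each of the following cases.
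\begin{enumerate}
\item[(i)] $\mu_{a+1}\leq b$ for some $a,b\geq0$ with $a+b<p$. In particular, $\mu$ may be any partition with fewer than $p$ rows or fewer than $p$ columns.
\item[(ii)] The $p$-core of $\mu$ is empty and $\mu$ does not contain $(p^p)$.
\item[(iii)] $S^\mu$ lies in a Rouquier block, of any weight.
\item[(iv)] The $p$-weight of $\mu$ is at most $p$ and $\mu\neq(p^p)$.
\end{enumerate}
\end{cor}

\begin{rem}
These results contain the main theorem of \cite{L2} for every $p$. A hook of size divisible by $p$ falls under (ii). For any other hook the core is non-empty, so every ribbon lies in the first row or the first column. All ribbon tableaux then have the same spin and Theorem \ref{spin} applies.

We do not prove Conjecture \ref{vigre} in full. Remark \ref{left} describes what remains.
\end{rem}

Several of our tools have antecedents. The periodic complexes of Section \ref{products} are of the kind used for complete intersections by Avramov and Buchweitz \cite{AB}, and Proposition \ref{key} was suggested by a theorem of Shamash \cite{Sh}. Bounding complexity by the behaviour of a graded dimension at a root of unity is familiar from algebraic groups \cite{NPV}. The spin statistic is due to Lascoux, Leclerc and Thibon \cite{LLT}.

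\section{Background and notation}\label{background}

We refer to \cite{Be} for varieties of modules and to \cite{JK} for symmetric groups.

Let $k$ be an algebraically closed field of characteristic $p$ and let $\cO$ be its ring of Witt vectors. All modules are finitely generated. For an $\cO$-lattice $U$ we put $\overline U=k\otimes_\cO U$. The constituents of a lattice are those of its ordinary character, and $\boxtimes$ denotes the outer tensor product.

If $E$ is elementary abelian of rank $w$, the rank variety $V_E^\sharp(M)$ of a $kE$-module $M$ is a closed subset of $k^w$ whose dimension is the complexity of $M$. Complexity does not increase under restriction, and is at most the $p$-rank of a defect group of the block \cite{AE}. So the complexity of $S^\mu$ is at most the $p$-weight of $\mu$.

We display a partition $\mu$ on the abacus by placing beads at the integers $\mu_i-i$ for $i\geq1$. The runners are the residue classes modulo $p$, and the components of the $p$-quotient are the partitions displayed on the separate runners. A \emph{ribbon} is a connected skew diagram with $p$ nodes and no $2\times2$ square. Adding a ribbon moves a bead from a position $y$ to an empty position $y+p$. Its leg length is the number of beads strictly between $y$ and $y+p$.

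A \emph{standard ribbon tableau} $T$ of shape $\mu/\nu$ is a chain of partitions from $\nu$ to $\mu$ in which each step adds a ribbon. One exists only if $\nu$ and $\mu$ have the same $p$-core and each component of the quotient of $\nu$ is contained in the corresponding component for $\mu$. Let $\ell(T)$ be the sum of the leg lengths. Its parity depends only on the shape \cite[\S2.7]{JK}. The \emph{spin} of $T$ is $s(T)=\lfloor\ell(T)/2\rfloor$. If $\rho$ is the $p$-core of $\mu$, we put
$$H_\mu(x)=\sum_T x^{s(T)},$$
where $T$ runs over the standard ribbon tableaux of shape $\mu/\rho$. Let $\zeta=\exp(2\pi\sqrt{-1}/p)$. The spins are equidistributed modulo $p$ if and only if $H_\mu(\zeta)=0$.

We write $S_\cO^{\mu/\nu}$ for the skew Specht lattice. It affords the skew character $\chi^{\mu/\nu}$, and $S^{\mu/\varnothing}_\cO$ reduces to $S^\mu$. The following is due to James and Peel \cite{JP}. In this form it is the multilinear part of \cite[Theorem II.4.11]{ABW}.

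\begin{prop}\label{skew}
Let $|\mu/\nu|=a+b$. The restriction of $S_\cO^{\mu/\nu}$ to $\sym_a\times\sym_b$ has a filtration with factors $S_\cO^{\lambda/\nu}\boxtimes S_\cO^{\mu/\lambda}$, one for each $\lambda$ with $\nu\subseteq\lambda\subseteq\mu$ and $|\lambda/\nu|=a$. The factors occur in an order which is monotone for the dominance order on the $\lambda$.
\end{prop}

For $0\leq i\leq p-1$, let $\chi_i$ be the character of $\sym_p$ labelled by the hook $(p-i,1^i)$. These are the characters of the principal block. They label, in this order, the vertices of its Brauer tree, which is a line. All other blocks of $\sym_p$ have defect zero.

\begin{lem}\label{ribbon}
Let $|\mu/\nu|=p$. If $\mu/\nu$ is a ribbon of leg length $i$, then $\chi_i$ is the only hook constituent of $\chi^{\mu/\nu}$. If $\mu/\nu$ is not a ribbon, then $S_\cO^{\mu/\nu}$ is projective.
\end{lem}
\begin{proof}
The Littlewood--Richardson rule gives the first statement. It also shows that a diagram containing a $2\times2$ square has no hook constituent, so that its lattice lies in blocks of defect zero. If the diagram is disconnected, then its lattice is induced from a proper Young subgroup of $\sym_p$, and such a subgroup has order prime to $p$.
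\end{proof}

Put $e=2p-2$. The next statement is Green's walk around the Brauer tree \cite{Gr}, for the group $\sym_p$.

\begin{prop}\label{walk}
The trivial $\cO\sym_p$-lattice has a minimal projective resolution $Q_\bullet$ which is periodic of period $e$. Its $m$th syzygy $\Omega^m$ affords an irreducible character $\theta_m$, where
$$(\theta_0,\theta_1,\ldots,\theta_{e-1})=(\chi_0,\chi_1,\ldots,\chi_{p-1},\chi_{p-2},\ldots,\chi_1)$$
and $\theta_{m+e}=\theta_m$. In particular, $Q_m$ affords $\theta_m+\theta_{m+1}$.
\end{prop}

\section{Modules for products of copies of $\sym_p$}\label{products}

Let $G_w=(\sym_p)^w$, regarded as a Young subgroup of $\sym_{pw}$. Choose a $p$-cycle $g_i$ in the $i$th factor, and put $E_w=\langle g_1,\ldots,g_w\rangle$ and $g=g_1\cdots g_w$. For a $kG_w$-module $M$, the complex
$$C(M)=\Hom_{G_w}(Q_\bullet\boxtimes\cdots\boxtimes Q_\bullet,M)$$
computes $H^\ast(G_w,M)$. The periodicity of the $i$th copy of $Q_\bullet$ gives a chain map $z_i$ of degree $e$, and $C(M)$ is free of finite rank over $R=k[z_1,\ldots,z_w]$. On cohomology, $z_i$ is multiplication by the inflation from the $i$th factor of a fixed non-zero class in $H^e(\sym_p,k)$. We call this inflation $z_i$ as well.

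For $c=(c_1,\ldots,c_w)\in(k^\times)^w$, we define a finite-dimensional $\mathbb Z/2$-graded complex
$$K_c(M)=C(M)/(z_1-c_1,\ldots,z_w-c_w)C(M).$$
The functor $K_c$ is exact. We put
$$W(M)=\{c\in(k^\times)^w\mid K_c(M)\text{ is not acyclic}\}.$$

\begin{lem}\label{basic}
Let $M$ be a $kG_w$-module.
\begin{enumerate}
\item[(i)] $W(M)$ is the intersection of $(k^\times)^w$ with the support of the $R$-module $H^\ast(G_w,M)$.
\item[(ii)] If $M$ is filtered by modules $M_i$, then $W(M)\subseteq\bigcup W(M_i)$. Also $W(M\boxtimes M')=W(M)\times W(M')$, and $W(M)=\varnothing$ if $M$ is projective.
\item[(iii)] If $M$ is the restriction of a $k\sym_{pw}$-module, then $W(M)$ is stable under permutations of the coordinates.
\item[(iv)] If $W(M)=(k^\times)^w$, then $V^\sharp_{E_w}(M)=V^\sharp_{E_w}(k)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), localize at the maximal ideal of $c$ and factor out the regular sequence $z_i-c_i$ one element at a time. By the long exact sequence and Nakayama's lemma, a complex is acyclic after such a step if and only if it was acyclic before.

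Part (ii) follows from exactness, the K\"unneth formula and (i). For (iii), conjugation by an element of $\sym_{pw}$ which permutes the factors of $G_w$ acts on $H^\ast(G_w,M)$ and permutes the $z_i$.

In (iv), the support is closed, so it is all of $k^w$ and $H^\ast(G_w,M)$ contains a copy of $R$. Restriction to the Sylow $p$-subgroup $E_w$ is injective. Hence $M{\downarrow_{E_w}}$ has complexity $w$.
\end{proof}

\begin{lem}\label{start}
If $U$ is an $\cO G_w$-lattice whose character does not vanish at $g$, then $W(\overline U)\neq\varnothing$.
\end{lem}
\begin{proof}
Put $M=\overline U$ and $z=z_1\cdots z_w$, and suppose that $W(M)=\varnothing$. Let $\mathcal N$ be the class of $kG_w$-modules $N$ with $\Ext^\ast_{kG_w}(N,M)[z^{-1}]=0$. If two terms of a short exact sequence lie in $\mathcal N$, then so does the third. By Lemma \ref{basic}(i), $k\in\mathcal N$. Also $N_1\boxtimes\cdots\boxtimes N_w\in\mathcal N$ if some $N_i$ is projective, because $z_i$ then acts as zero.

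A class of $k\sym_p$-modules with this two-out-of-three property which contains $k$ and the projective modules contains every module. Indeed, it contains the reductions of the $\Omega^m$. Working along the Brauer tree from the trivial module, we see that it contains every simple module of the principal block. Applying this to one factor of $G_w$ at a time, we find that $\mathcal N$ contains all simple $kG_w$-modules, and hence all modules.

Taking $N=k{\uparrow_{\langle g\rangle}^{G_w}}$ gives $H^\ast(\langle g\rangle,M)[z^{-1}]=0$. The group $\langle g\rangle$ projects isomorphically onto a Sylow $p$-subgroup of each factor of $G_w$. So each $z_i$ restricts to a non-zero class of even degree for $\langle g\rangle$, and acts bijectively on $H^{>0}(\langle g\rangle,M)$. Therefore this cohomology vanishes and $M$ is free over $\langle g\rangle$. Then $U$ is free over $\langle g\rangle$ and its character vanishes at $g$, a contradiction.
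\end{proof}

We come to the main step. Write $G_w=\sym_p\times G_{w-1}$, where $w\geq2$.

\begin{prop}\label{key}
Let $(\psi_0,\ldots,\psi_{p-1})$ be either $(\chi_0,\ldots,\chi_{p-1})$ or its reverse. Let $U$ be an $\cO G_w$-lattice with a filtration
$$0=U_{-1}\subseteq U_0\subseteq\cdots\subseteq U_{p-1}=U,\qquad U_i/U_{i-1}\cong Y_i\boxtimes Z_i,$$
where $Y_i$ is an $\cO\sym_p$-lattice with no hook constituent other than $\psi_i$, and $Z_i$ is an $\cO G_{w-1}$-lattice, possibly zero. Suppose that $W(\overline{Z_j})=\varnothing$ for some $j$. Then, for each $c'\in(k^\times)^{w-1}$, whether $(c_1,c')$ lies in $W(\overline U)$ does not depend on $c_1\in k^\times$.
\end{prop}
\begin{proof}
The sequence $\theta_m$ traverses the Brauer tree in both directions. So we can choose $m\geq1$ such that $\theta_m=\psi_j$ and, if $j<p-1$, also $\theta_{m+1}=\psi_{j+1}$. Let
$$d_i:\Hom_{\sym_p}(Q_{i-1},U)\longrightarrow\Hom_{\sym_p}(Q_i,U)$$
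be composition with $Q_i\twoheadrightarrow\Omega^i\hookrightarrow Q_{i-1}$. The complex $K_{(c_1,c')}(\overline U)$ is obtained by applying $K_{c'}$ to the cyclic complex of $kG_{w-1}$-modules
$$L_{c_1}=\bigoplus_{i\in\mathbb Z/e}\Hom_{\sym_p}(Q_i,\overline U)$$
and totalizing. The differentials of $L_{c_1}$ are the reductions of the $d_i$, with one of them multiplied by $c_1$. After rescaling the terms, we may assume that this one is $d_m$.

\smallskip
\noindent Case (i): $j<p-1$. Put $X=\Hom_{\sym_p}(Q_m,U_j)$. A homomorphism in the image of $d_m$ factors through $\Omega^m$, which affords $\psi_j$. The lattice $U/U_j$ has no constituent $\psi_j$. Hence the image of $d_m$ lies in $X$. Next, $\Omega^{m+1}$ affords $\psi_{j+1}$, which is not a constituent of $U_j$. Hence $d_{m+1}X=0$.

Since $Q_m$ is projective and $U/U_j$ is a lattice, $\overline X$ embeds in $\Hom_{\sym_p}(Q_m,\overline U)$. Thus $\overline X$ is a subcomplex of $L_{c_1}$ concentrated in one degree. The map $d_m$ induces zero on $L_{c_1}/\overline X$, so this quotient complex does not depend on $c_1$.

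Finally, $Q_m$ affords $\psi_j+\psi_{j+1}$, so $\Hom_{\sym_p}(Q_m,U_{j-1})=0$. Therefore
$$X\cong\Hom_{\sym_p}(Q_m,Y_j)\otimes_\cO Z_j$$
is a direct sum of copies of $Z_j$, and $K_{c'}(\overline X)$ is acyclic. It follows that $K_{(c_1,c')}(\overline U)$ has the same cohomology as the total complex of $K_{c'}(L_{c_1}/\overline X)$, which does not depend on $c_1$.

\smallskip
\noindent Case (ii): $j=p-1$. We have $W(\overline{Y_j}\boxtimes\overline{Z_j})=\varnothing$, so we may replace $U$ by $U_{p-2}$. This lattice has no constituent $\theta_m=\psi_{p-1}$. Hence $d_m=0$, and $L_{c_1}$ does not depend on $c_1$.
\end{proof}

\section{Proofs of the main results}

Throughout this section, $\mu$ is a partition of $n=r+pw$ with $p$-core $\rho$ of size $r$. Since the complexity of $S^\mu$ is at most $w$, only lower bounds are needed, and we may assume that $w\geq1$.

For Theorem \ref{main}, we filter a summand of $S^\mu$ according to the first ribbon added to $\rho$ and apply Proposition \ref{key}. For Theorem \ref{spin}, we pass to the Hecke algebra in characteristic zero and find a pole of order $w$ in a graded Euler characteristic. The two proofs are independent.

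\subsection{Quotient with an empty component}

\begin{lem}\label{untileable}
Let $|\mu/\lambda|=ps$ with $s\geq1$. If there is no standard ribbon tableau of shape $\mu/\lambda$, then the reduction $M$ of $S_\cO^{\mu/\lambda}{\downarrow_{G_s}}$ has $W(M)=\varnothing$.
\end{lem}
\begin{proof}
By repeated use of Proposition \ref{skew}, $M$ is filtered by outer tensor products of $s$ skew Specht modules for $\sym_p$. There is one product for each chain from $\lambda$ to $\mu$ with steps of size $p$. In every such chain some step is not a ribbon, and the corresponding tensor factor is projective by Lemma \ref{ribbon}. Now use Lemma \ref{basic}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sym_r$ act on the first $r$ letters, and let $G_w\leq\sym_{pw}$ act on the others, with its first factor on $r+1,\ldots,r+p$. Let $b\in\cO\sym_r$ be the idempotent of the block of defect zero containing $\chi^\rho$, and put $U=bS_\cO^\mu$. This is a direct summand of $S_\cO^\mu{\downarrow_{\sym_{pw}}}$ affording $\chi^\rho(1)\chi^{\mu/\rho}$.

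All ribbon tableaux of shape $\mu/\rho$ have the same sign. By the Murnaghan--Nakayama rule, the character of $U$ takes the value $\pm\chi^\rho(1)H_\mu(1)\neq0$ at $g$. So $W(\overline U)\neq\varnothing$ by Lemma \ref{start}. If $w=1$, it follows that $\overline U$ is not free over $E_1$, and we are done. Assume that $w\geq2$. We claim that membership of $W(\overline U)$ does not depend on the first coordinate.

Let $b'\in\cO\sym_{r+p}$ be the idempotent of the block with core $\rho$. It commutes with $b$ and with $G_w$, so $U=b'U\oplus(1-b')U$ as $\cO G_w$-lattices. Apply Proposition \ref{skew} to the subgroup $\sym_{r+p}\times\sym_{n-r-p}$, and then apply the idempotents. Both summands are thereby filtered by lattices
$$bS_\cO^\lambda\boxtimes S_\cO^{\mu/\lambda},\qquad \lambda\subseteq\mu,\quad|\lambda|=r+p.$$
The partitions $\lambda$ with core $\rho$ occur in $b'U$ and the others in $(1-b')U$. For the latter, $\mu/\lambda$ has no standard ribbon tableau. By Lemmas \ref{untileable} and \ref{basic}(ii), we get $W(\overline U)=W(\overline{b'U})$.

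Let $x_0>x_1>\cdots>x_{p-1}$ be the positions of the last beads on the $p$ runners of $\rho$. The partitions of $r+p$ with core $\rho$ are $\lambda^0\rhd\lambda^1\rhd\cdots\rhd\lambda^{p-1}$, where $\lambda^i$ is obtained by moving the bead $x_i$ to $x_i+p$. This move passes one bead on the runner of each of $x_0,\ldots,x_{i-1}$, and no other bead. So $\lambda^i/\rho$ is a ribbon of leg length $i$. The $\cO\sym_p$-lattice $bS_\cO^{\lambda^i}$ affords $\chi^\rho(1)\chi^{\lambda^i/\rho}$, and by Lemma \ref{ribbon} its only hook constituent is $\chi_i$. The filtration of $b'U$ is monotone for dominance, so it has the form required in Proposition \ref{key}. Here we read $S_\cO^{\mu/\lambda^i}$ as zero if $\lambda^i\not\subseteq\mu$.

By hypothesis, for some $j$ the component of the quotient of $\mu$ on the runner of $x_j$ is empty. The corresponding component for $\lambda^j$ is $(1)$. So there is no standard ribbon tableau of shape $\mu/\lambda^j$. Lemma \ref{untileable} and Proposition \ref{key} now prove the claim.

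The set $W(\overline U)$ is non-empty, is stable under changing the first coordinate, and by Lemma \ref{basic}(iii) is stable under permuting the coordinates. It is therefore $(k^\times)^w$. Since $\overline U$ is a direct summand of $S^\mu{\downarrow_{G_w}}$, Lemma \ref{basic}(iv) completes the proof.
\end{proof}

\subsection{Spins which are not equidistributed}

Let $\mathcal H$ be the Iwahori--Hecke algebra of $\sym_n$ over $\mathbb C$ with parameter $\zeta$. Let $\cF$ be the Fock space of $U_q(\widehat{\mathfrak{sl}}_p)$ over $\mathbb Q(q)$. It has a basis $|\lambda\rangle$ indexed by all partitions, and we give it the symmetric bilinear form for which this basis is orthonormal. Let $\cF_0$ be the submodule generated by $|\varnothing\rangle$.

We use the following results, in the conventions of \cite{LT}. Other conventions differ by dualizing Specht modules or conjugating partitions. Neither operation affects the complexity or the vanishing of $H_\mu(\zeta)$.

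\begin{prop}\label{fock}
\leavevmode
\begin{enumerate}
\item[(i)] \textup{\cite{BK1,BKW,BK2,HM}} The algebra $\mathcal H$ and its Specht modules are $\mathbb Z$-graded. The graded decomposition matrix $D=(d_{\lambda\nu}(q))$ has entries in $\mathbb N[q]$. The graded Cartan matrix is $C=D^{T}D$, and $C\equiv I\pmod q$. The vectors $\sum_\lambda d_{\lambda\nu}(q)|\lambda\rangle$ form a basis of the degree $n$ part of $\cF_0$.
\item[(ii)] \textup{\cite{KMS}, \cite[\S7]{LT}} There are operators $B_i$ on $\cF$, for non-zero integers $i$, with the following properties. They commute, except that for $i>0$
$$[B_i,B_{-i}]=\gamma_i:=i\,(1+q^{-2i}+\cdots+q^{-2i(p-1)}).$$
The operator $B_{-i}$ is adjoint to $B_i$, and $\cF\cong\cF_0\otimes\mathbb Q(q)[B_{-1},B_{-2},\ldots]$. For $i>0$, the operator $B_i$ annihilates $\cF_0$, and sends $|\lambda\rangle$ to a $\mathbb Z[q,q^{-1}]$-combination of partitions with the same core and with weight smaller by $i$. Finally,
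$$B_1|\lambda\rangle=\sum_\nu(-q)^{-\ell(\lambda/\nu)}|\nu\rangle,$$
where $\lambda/\nu$ runs over ribbons and $\ell$ denotes leg length.
\end{enumerate}
\end{prop}

Let $d_\mu$ be the row of $D$ indexed by $\mu$, and put $\Pi_\mu(q)=d_\mu C^{-1}d_\mu^{T}\in\mathbb Q(q)$.

\begin{lem}\label{upper}
If $S^\mu$ has complexity $c$, then every pole of $\Pi_\mu(q)$ on the unit circle has order at most $c$.
\end{lem}
\begin{proof}
The ring $\cO[\zeta]$ is a complete discrete valuation ring with residue field $k$, in which $\zeta$ reduces to $1$. The Hecke algebra over this ring reduces to $k\sym_n$, and its Specht lattice reduces to $S^\mu$. Lift the minimal projective resolution of $S^\mu$ to this lattice and extend scalars to the field of fractions. The Hecke algebra and its Specht modules are defined over $\mathbb Q(\zeta)$. We conclude that the minimal projective resolution $P_\bullet$ of the Specht module of $\mathcal H$ satisfies $\dim P_i=O(i^{c-1})$, and is finite if $c=0$.

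We may take $P_\bullet$ to be graded. Let $\beta_i(q)$ be the row vector of graded multiplicities of the indecomposable projective modules in $P_i$. The composition factors of the Specht module have shifts at least $0$. Since $C\equiv I\pmod q$, those of the radical of each indecomposable projective module have shifts at least $1$. By induction on $i$, the entries of $\beta_i(q)$ lie in $q^i\mathbb N[q]$. Hence
$$d_\mu C^{-1}=\sum_{i\geq0}(-1)^i\beta_i(q)$$
as vectors of power series. For $|q|<1$, each entry of $\beta_i(q)$ has absolute value at most $|q|^i\dim P_i$. So the entries of $d_\mu C^{-1}$ are $O((1-|q|)^{-c})$ as $|q|\to1^-$. The lemma follows, since the entries of $d_\mu$ are polynomials.
\end{proof}

\begin{lem}\label{lower}
Let $q_0^{-2}=\zeta$. If $H_\mu(\zeta)\neq0$, then $\Pi_\mu(q)$ has a pole of order $w$ at $q_0$.
\end{lem}
\begin{proof}
By Proposition \ref{fock}(i), $DC^{-1}D^{T}$ is the matrix in degree $n$ of the orthogonal projection $\Pi$ onto $\cF_0$. So $\Pi_\mu(q)=\langle\mu|\Pi|\mu\rangle$.

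By Proposition \ref{fock}(ii), the orthogonal complement of $\cF_0$ is $\sum_{i>0}B_{-i}\cF$, and $B_i$ acts as $\gamma_i\,\partial/\partial B_{-i}$ for $i>0$. Thus $\Pi$ sets all the variables $B_{-i}$ equal to zero, and Taylor's formula gives
$$\Pi=\sum_{\mathbf m}\Bigl(\prod_{i>0}\frac{(-1)^{m_i}}{m_i!\,\gamma_i^{m_i}}\Bigr)\prod_{i>0}B_{-i}^{m_i}\prod_{i>0}B_i^{m_i}.$$
Here $\mathbf m=(m_1,m_2,\ldots)$ runs over finitely supported sequences of non-negative integers. Put $v_{\mathbf m}=\prod_{i>0}B_i^{m_i}|\mu\rangle$. Then
$$\Pi_\mu(q)=\sum_{\mathbf m}\langle v_{\mathbf m},v_{\mathbf m}\rangle\prod_{i>0}\frac{(-1)^{m_i}}{m_i!\,\gamma_i^{m_i}}.$$

Each $\langle v_{\mathbf m},v_{\mathbf m}\rangle$ is a Laurent polynomial, and is zero unless $\sum_i im_i\leq w$. Each $\gamma_i$ has at most a simple zero at $q_0$, and $\gamma_1$ does vanish there. So every term other than that of $\mathbf m=(w,0,0,\ldots)$ has a pole of order less than $w$. For the remaining term,
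$$B_1^w|\mu\rangle=\sum_T(-q)^{-\ell(T)}|\rho\rangle=(-q)^{-\varepsilon}H_\mu(q^{-2})|\rho\rangle,$$
where $\varepsilon\in\{0,1\}$ is the common parity of the $\ell(T)$. This term is therefore
$$\frac{(-1)^wq^{-2\varepsilon}H_\mu(q^{-2})^2}{w!\,\gamma_1^w},$$
which has a pole of order $w$ at $q_0$.
\end{proof}

Lemmas \ref{upper} and \ref{lower} together prove Theorem \ref{spin}.

\subsection{The families in Corollary \ref{families}}

The case of weight $p$ needs one more lemma. Its proof adapts the symmetrization identity \cite[III (1.4)]{Mac}.

\begin{lem}\label{weightp}
If every component of the $p$-quotient of $\mu$ is $(1)$ and $\mu\neq(p^p)$, then $H_\mu(\zeta)\neq0$.
\end{lem}
\begin{proof}
Let $y_1<\cdots<y_p$ be the last beads on the runners of $\rho$. A standard ribbon tableau of shape $\mu/\rho$ moves each $y_i$ once. It is determined by the permutation $\sigma\in\sym_p$ for which $y_i$ is moved at step $\sigma(i)$.

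Let $\Gamma$ be the set of pairs $(i,j)$ with $i<j$ and $y_j-y_i<p$. For $(i,j)\in\Gamma$, the two beads pass each other twice if $\sigma(i)<\sigma(j)$, and not at all otherwise. Every other pair of runners contributes to the total leg length an amount independent of $\sigma$. So, up to a power of $\zeta$, the number $H_\mu(\zeta)$ equals
$$h=\sum_{\sigma\in\sym_p}\zeta^{\#\{(i,j)\in\Gamma\,\mid\,\sigma(i)<\sigma(j)\}}.$$
If $(1,p)\in\Gamma$, then the $y_i$ are consecutive integers, so that $\rho=\varnothing$ and $\mu=(p^p)$. Hence $(1,p)\notin\Gamma$.

Consider the rational function
$$F(X_1,\ldots,X_p)=\sum_{\sigma\in\sym_p}\ \prod_{(i,j)\in\Gamma}\frac{X_{\sigma(i)}-\zeta X_{\sigma(j)}}{X_{\sigma(i)}-X_{\sigma(j)}}.$$
Its product with the Vandermonde determinant is an alternating polynomial, homogeneous of the same degree as that determinant. So $F$ is constant. Letting all the ratios $X_a/X_{a+1}$ tend to $0$, we find that $F=h$.

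Now put $X_a=\zeta^a$. If $\sigma(j)-\sigma(i)\equiv m\pmod p$ with $1\leq m\leq p-1$, then the factor indexed by $(i,j)$ becomes
$$\frac{1-\zeta^{m+1}}{1-\zeta^m}=\exp(\pi\sqrt{-1}/p)\,\frac{\sin((m+1)\pi/p)}{\sin(m\pi/p)}.$$
The ratio of sines is non-negative, and vanishes only for $m=p-1$. So all terms of $F$ are non-negative multiples of one non-zero complex number. The term of the identity permutation is non-zero, because $(1,p)\notin\Gamma$. Thus $h\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{families}]
(i) Put $t=b-a$. For $i>a$ we have $\mu_i-i<t$, so there are at most $a$ beads in positions $\geq t$. The number of gaps in positions $<t$ equals $t$ plus the number of these beads, so it is at most $b$. As $a+b<p$, some runner has neither such a bead nor such a gap. Its component of the quotient is empty, and Theorem \ref{main} applies.

(ii) Since $\mu_p<p$, fewer than $p$ beads lie in non-negative positions. So some runner has no such bead. Since the core is empty, each runner has as many gaps in negative positions as beads in non-negative positions. The component on this runner is therefore empty, and Theorem \ref{main} applies.

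(iii) A block of weight $w$ is a Rouquier block when the last beads $x_0>\cdots>x_{p-1}$ on the runners of its core are pairwise more than $(w-1)p$ apart. Consider a step of a ribbon tableau which moves a bead from $y$ to $y+p$ on the runner of $x_i$. Let $l\neq i$, and suppose that $u$ earlier moves were made on the runner of $x_i$ and $v$ on that of $x_l$. Then $u+v\leq w-1$ and $|y-x_i|\leq up$.

If $l<i$, the runner of $x_l$ is full up to the position $x_l-vp>y$. If $l>i$, it is empty beyond the position $x_l+vp<y$. So the step has leg length $i$. The number of steps on each runner is determined by $\mu$. Hence all ribbon tableaux of shape $\mu/\rho$ have the same spin, and Theorem \ref{spin} applies.

(iv) If some component of the quotient is empty, use Theorem \ref{main}. Otherwise every component is $(1)$, and we use Lemma \ref{weightp} and Theorem \ref{spin}.
\end{proof}

\begin{rem}
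Theorem \ref{spin} reaches beyond these families. Let $p=3$ and $\mu=(4^4)$. The core is $(1)$, the weight is $5$, and the quotient has components $(1^2)$, $(1)$ and $(2)$. The $30$ ribbon tableaux have four consecutive spins, occurring $4$, $11$, $11$ and $4$ times. The residue classes modulo $3$ thus contain $8$, $11$ and $11$ tableaux, and $S^{(4^4)}$ has complexity $5$.
\end{rem}

\begin{rem}\label{left}
Let $p$ be odd. Together with Hemmer's theorem, our results show that any counterexample to Conjecture \ref{vigre} is a partition $\mu$ which is not $p\times p$, has weight greater than $p$, has no empty component in its quotient, and satisfies $H_\mu(\zeta)=0$.

The conjecture would therefore follow from the combinatorial statement that $H_\mu(\zeta)=0$ only for $p\times p$ partitions. We know of no counterexample to this statement for odd $p$, but we have not been able to prove it. It is false for $p=2$, where $H_{(3,3,2)}(x)=3+3x$.
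\end{rem}

\begin{thebibliography}{999}

\bibitem{ABW} K. Akin, D. A. Buchsbaum and J. Weyman, {\em Schur functors and Schur complexes}, Adv. Math. 44 (1982), 207--278.

\bibitem{AE} J. L. Alperin and L. Evens, {\em Representations, resolutions and Quillen's dimension theorem}, J. Pure Appl. Algebra 22 (1981), 1--9.

\bibitem{AB} L. L. Avramov and R.-O. Buchweitz, {\em Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000), 285--318.

\bibitem{AS} G. S. Avrunin and L. L. Scott, {\em Quillen stratification for modules}, Invent. Math. 66 (1982), 277--286.

\bibitem{Be} D. J. Benson, {\em Representations and Cohomology I, II}, Cambridge Univ. Press, 1991.

\bibitem{BK1} J. Brundan and A. Kleshchev, {\em Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. 178 (2009), 451--484.

\bibitem{BK2} J. Brundan and A. Kleshchev, {\em Graded decomposition numbers for cyclotomic Hecke algebras}, Adv. Math. 222 (2009), 1883--1942.

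\bibitem{BKW} J. Brundan, A. Kleshchev and W. Wang, {\em Graded Specht modules}, J. Reine Angew. Math. 655 (2011), 61--87.

\bibitem{Ca} J. F. Carlson, {\em The varieties and the cohomology ring of a module}, J. Algebra 85 (1983), 104--143.

\bibitem{DL} S. Danz and K. J. Lim, {\em Signed Young modules and simple Specht modules}, arXiv:1504.02823.

\bibitem{Gr} J. A. Green, {\em Walking around the Brauer tree}, J. Austral. Math. Soc. 17 (1974), 197--213.

\bibitem{He} D. J. Hemmer, {\em The complexity of certain Specht modules for the symmetric group}, J. Algebraic Combin. 30 (2009), 421--427.

\bibitem{HM} J. Hu and A. Mathas, {\em Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math. 225 (2010), 598--642.

\bibitem{JK} G. D. James and A. Kerber, {\em The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{JP} G. D. James and M. H. Peel, {\em Specht series for skew representations of symmetric groups}, J. Algebra 56 (1979), 343--364.

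\bibitem{KMS} M. Kashiwara, T. Miwa and E. Stern, {\em Decomposition of $q$-deformed Fock spaces}, Selecta Math. 1 (1995), 787--805.

\bibitem{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, {\em Ribbon tableaux, Hall--Littlewood functions, quantum affine algebras, and unipotent varieties}, J. Math. Phys. 38 (1997), 1041--1068.

\bibitem{LT} B. Leclerc and J.-Y. Thibon, {\em Littlewood--Richardson coefficients and Kazhdan--Lusztig polynomials}, Adv. Stud. Pure Math. 28 (2000), 155--220.

\bibitem{L1} K. J. Lim, {\em The varieties for some Specht modules}, J. Algebra 321 (2009), 2287--2301.

\bibitem{L2} K. J. Lim, {\em The complexity of the Specht modules corresponding to hook partitions}, arXiv:0903.0411.

\bibitem{L3} K. J. Lim, {\em Specht modules with abelian vertices}, J. Algebraic Combin. 35 (2012), 157--171.

\bibitem{Mac} I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.

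\bibitem{NPV} D. K. Nakano, B. J. Parshall and D. C. Vella, {\em Support varieties for algebraic groups}, J. Reine Angew. Math. 547 (2002), 15--49.

\bibitem{Sh} J. Shamash, {\em The Poincar\'e series of a local ring}, J. Algebra 12 (1969), 453--470.

\end{thebibliography}
\end{document}
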